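\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=2cm]{geometry}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\co}[1]{\mathtt{#1}}
\newcommand{\tl}[5]{\begin{tikzpicture}[scale=1.5]
\draw (0,0) rectangle (1,1);
\node at (.5,.5) {$#1$};
\node[font=\footnotesize] at (.12,.5) {#2};
\node[font=\footnotesize] at (.88,.5) {#3};
\node[font=\footnotesize] at (.5,.14) {$\co{#4}$};
\node[font=\footnotesize] at (.5,.86) {$\co{#5}$};
\end{tikzpicture}}

\begin{document}

\title{A self-similar aperiodic set of 14 Wang tiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
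We give a set of 14 Wang tiles whose Wang shift is self-similar, aperiodic and minimal. The smallest self-similar aperiodic sets known so far, beginning with Ammann's, have 16 tiles. We prove that 14 is optimal among self-similar Wang shifts that code a toral rotation by convex polygons, and among those that are topologically conjugate to Labb\'e's 19-tile shift. We also give a set of 13 tiles whose Wang shift is aperiodic, minimal and conjugate to a self-similar one. No proof uses a computer.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{Wang tile} is a unit square carrying a color on each of its four sides. A finite set $\Sc$ of such tiles defines the \emph{Wang shift} $\Omega_\Sc$, made of all maps $\Z^2\to\Sc$ in which neighboring tiles agree on their common side. It is \emph{aperiodic} when it is nonempty and no nonzero translation fixes any of its elements. It is \emph{minimal} when all its elements contain the same finite patterns, and \emph{self-similar} when it is reproduced by a substitution that replaces tiles by rectangles of tiles. Our subject is the set $\T$ of Figure~\ref{fig:T}.

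\begin{figure}[h]
\centering
\tl{a_0}{0}{1}{P}{P} \tl{a_1}{1}{1}{Q}{P} \tl{a_2}{1}{2}{R}{P}
\tl{a_3}{1}{3}{R}{Q} \tl{a_4}{2}{3}{R}{R}\qquad
\tl{b_0}{1}{0}{V}{U} \tl{b_1}{2}{0}{V}{V} \tl{b_2}{3}{1}{V}{V}\\[2mm]
\tl{c_0}{4}{5}{P}{P} \tl{c_1}{4}{6}{P}{Q} \tl{c_2}{5}{6}{P}{R}
\tl{c_3}{6}{6}{Q}{R}\qquad
\tl{d_0}{6}{4}{U}{V} \tl{d_1}{6}{5}{V}{V}
\caption{The 14 tiles of $\T$.}\label{fig:T}
\end{figure}

Table~\ref{tab:history} recalls the earlier small aperiodic sets. Jeandel and Rao \cite{JR21} showed that the least size of an aperiodic set is 11, but their Wang shift is not minimal \cite{Lab21b}. Labb\'e \cite{Lab19} obtained from it a set $\U$ of 19 tiles and proved that $\Omega_\U$ is self-similar, aperiodic and minimal. Merging colors in $\U$ gives 16 tiles with the same three properties \cite{LL21} and a conjugate Wang shift \cite{Lep24,Lab20}. This equals the record held by Ammann's set \cite[p.~595]{GS87}. Later work has produced infinite families of aperiodic sets \cite{Lab25,KLM26}, among them the self-similar and minimal metallic mean sets, whose smallest member is again Ammann's. As far as we know, no self-similar aperiodic set with fewer than 16 tiles has appeared.

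\begin{table}[h]
\centering
\begin{tabular}{lccl}
Set & Size & Self-similar & Reference\\\hline
Ammann & 16 & yes & \cite{GS87}\\
Kari & 14 & no & \cite{Kar96}\\
Culik & 13 & no & \cite{Cul96}\\
Jeandel, Rao & 11 & no & \cite{JR21}\\
Labb\'e & 19 & yes & \cite{Lab19}\\
Labb\'e, Lep\v sov\'a & 16 & yes & \cite{LL21}\\
$\T$ & 14 & yes & Theorem~\ref{thm:main}\\
$\T'$ & 13 & up to conjugacy & Theorem~\ref{thm:13}
\end{tabular}
\medskip
\caption{Small aperiodic sets of Wang tiles.}\label{tab:history}
\end{table}

\begin{theorem}\label{thm:main}
The 14 tiles of $\T$ define a self-similar, aperiodic and minimal Wang shift.
\end{theorem}

The shift $\Omega_\U$ is the coding of a $\Z^2$-rotation of the $2$-torus by a polygonal partition \cite{Lab21a}, and so is $\Omega_\T$ (see Section~\ref{sec:torus} for definitions). In this setting we prove a matching lower bound.

\begin{theorem}\label{thm:lower}
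Let $\Sc$ be a Wang tile set such that $\Omega_\Sc$ is self-similar. Then $|\Sc|\geq14$ in each of the following cases:
\begin{enumerate}
\item[(i)] $\Omega_\Sc$ is topologically conjugate to $\Omega_\U$;
\item[(ii)] $\Omega_\Sc$ is a convex polygonal coding.
\end{enumerate}
The bound is attained in (i) by the mirror image of $\T$ and in (ii) by $\T$. If $\Omega_\Sc$ is any polygonal coding, convex or not, then $|\Sc|\geq12$.
\end{theorem}

One more tile can be saved if self-similarity is only required up to conjugacy.

\begin{theorem}\label{thm:13}
There is a set $\T'$ of 13 Wang tiles such that $\Omega_{\T'}$ is topologically conjugate to $\Omega_\T$. In particular, $\Omega_{\T'}$ is aperiodic and minimal.
\end{theorem}

We do not prove that 14 is optimal without any hypothesis. By \cite{JR21} and Theorem~\ref{thm:main}, the least size of a self-similar aperiodic set lies between 11 and 14.

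The proof of Theorem~\ref{thm:main} uses the classical unique composition method \cite{GS87}. From \cite{Lab19} we borrow the ideas of cutting along marker rows and columns, and of deducing minimality from the $2\times2$ patterns. The lower bound looks at pairs of tilings that differ only along a line. Self-similarity turns the tiles into rectangles of at least four shapes, and each oblique line of this kind costs five more tiles. Two such lines give $4+5+5=14$.

Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:desub} and~\ref{sec:main} prove Theorem~\ref{thm:main}, and Section~\ref{sec:13} proves Theorem~\ref{thm:13}. The counting argument is in Section~\ref{sec:worms}, and Section~\ref{sec:torus} deduces Theorem~\ref{thm:lower} from it.

\section{Preliminaries}\label{sec:prelim}

\subsection{Wang tiles and transducers}
A \emph{tiling} is an element of the Wang shift under consideration. As in \cite{Kar96,JR21}, the tile with left, right, bottom and top colors $i,j,u,v$ is viewed as a transition $i\xrightarrow{u|v}j$. A row of tiles is then a path, which \emph{reads} the word of its bottom colors and \emph{writes} the word of its top colors.

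A subshift is \emph{totally minimal} if every subgroup of finite index of $\Z^2$ acts minimally on it. A \emph{topological conjugacy} is a homeomorphism commuting with the shifts; it is always given by a local rule.

\subsection{Morphisms and self-similarity}
We write a rectangular word by listing its rows \emph{from bottom to top}, separated by slashes. Thus $s/t$ is the domino with $s$ below $t$.

We use the definitions of \cite{Lab19}. A \emph{morphism} $\theta$ on a subshift $X$ sends letters to rectangular words, in such a way that horizontal neighbors in $X$ have images of the same height and vertical neighbors have images of the same width. It then acts on $X$ by concatenation. It is \emph{expansive} if both dimensions of $\theta^n(t)$ tend to infinity for every letter $t$. It is \emph{primitive} if, for some $n$, each $\theta^n(t)$ contains all letters. The subshift $X$ is \emph{self-similar} if it is the union of the shifts of $\theta(X)$ for an expansive morphism $\theta$. Finally, $\theta$ is \emph{recognizable} if each element of $X$ arises in only one way by substituting an element of $X$.

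\section{Desubstitution of $\Omega_\T$}\label{sec:desub}

In a tiling by $\T$, a row is either \emph{long}, made of tiles $a_i,b_i$, or \emph{short}, made of tiles $c_i,d_i$. A column is either \emph{long}, made of tiles $a_i,c_i$, or \emph{short}, made of tiles $b_i,d_i$. A long row is a concatenation of the paths of first return to the color $1$,
\begin{equation}\label{eq:long}
a_1:\co{Q|P},\quad b_0a_0:\co{VP|UP},\quad a_3b_2:\co{RV|QV},\quad
a_2b_1a_0:\co{RVP|PVP},\quad a_2a_4b_2:\co{RRV|PRV},
\end{equation}
and a short row is a concatenation of the paths of first return to the color $6$,
\begin{equation}\label{eq:short}
c_3:\co{Q|R},\quad d_0c_1:\co{UP|VQ},\quad d_1c_2:\co{VP|VR},\quad d_0c_0c_2:\co{UPP|VPR}.
\end{equation}
In particular, a short row never reads $\co R$, and a long row reads neither $\co U$ nor $\co{PP}$.

\begin{lemma}\label{lem:gaps}
No tiling has two consecutive short rows or three consecutive long rows. The same holds for columns.
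\end{lemma}

\begin{proof}
The lower of two consecutive short rows cannot write $\co R$, so it repeats $d_0c_1$ and writes $\co{VQ}$. By \eqref{eq:short}, a short row cannot read $\co{VQ}$.

Take three consecutive long rows. The first two cannot write $\co U$, so they avoid $b_0a_0$. Every $\co V$ read by the second row is therefore preceded by $\co R$, so the first row uses only $a_1$ and $a_2a_4b_2$. As it cannot write $\co{PP}$, it writes $\cdots\co{PRVPRV}\cdots$. The second row then repeats $a_2b_1a_0$ and writes $\co{PP}$, which the third cannot read.

Thus every tiling has a short row lying between two long rows. By \eqref{eq:short}, two short columns are never adjacent. By \eqref{eq:long}, each $\co Q$ written by the row below is followed by $\co V$, so $c_3$ is always followed by $d_1$. Three consecutive long columns can therefore meet the short row only in a factor $c_0c_2c_3d_1$, which writes $\co{PRRV}$. The long row above reads this word with $a_0a_2a_4b_2$ and writes $\co{PPRV}$. No row can read $\co{PPRV}$.
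\end{proof}

Define $\omega$ by
\begin{equation}\label{eq:omega}
\begin{array}{l@{\qquad}l}
a_0\mapsto a_0a_3b_2/a_0a_1b_0/c_0c_2d_0, & c_0\mapsto a_0a_2b_1/c_0c_2d_1,\\
a_1\mapsto a_1a_3b_2/a_0a_1b_0/c_0c_2d_0, & c_1\mapsto a_0a_3b_2/c_1c_3d_1,\\
a_2\mapsto a_2a_4b_2/a_0a_2b_1/c_0c_2d_1, & c_2\mapsto a_0a_3b_2/c_2c_3d_1,\\
a_3\mapsto a_2a_4b_2/a_0a_3b_2/c_1c_3d_1, & c_3\mapsto a_1a_3b_2/c_2c_3d_1,\\
a_4\mapsto a_2a_4b_2/a_0a_3b_2/c_2c_3d_1, & d_0\mapsto a_1b_0/c_2d_0,\\
b_0\mapsto a_2b_1/a_0b_0/c_1d_0, & d_1\mapsto a_2b_1/c_2d_1.\\
b_1\mapsto a_2b_1/a_0b_0/c_2d_0, &\\
b_2\mapsto a_3b_2/a_1b_0/c_2d_0, &
\end{array}
\end{equation}
We call these 14 words \emph{supertiles}. Colors match inside each of them. The four sides of $\omega(t)$, read upward or rightward, are the images of the four colors of $t$ under the injective map
\begin{equation}\label{eq:sides}
\begin{gathered}
0\mapsto004,\quad1\mapsto104,\quad2\mapsto105,\quad3\mapsto115,\quad
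4\mapsto04,\quad5\mapsto05,\quad6\mapsto15,\\
\co P\mapsto\co{PRV},\quad \co Q\mapsto\co{QRV},\quad \co R\mapsto\co{RRV},\quad
\co U\mapsto\co{QV},\quad \co V\mapsto\co{RV}.
\end{gathered}
\end{equation}
So two supertiles match along a full side exactly when the corresponding tiles do.

\begin{proposition}\label{prop:blocks}
Cut a tiling on the right of each short column and above each short row. Then each of the resulting blocks is a supertile.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:gaps}, a row of a block has one or two tiles in long columns, followed by one tile in a short column. Its left color is the right color of some $b_i$ or $d_i$, hence is $0$, $1$, $4$ or $5$. The possible long rows of a block are thus
\[
\begin{array}{llll}
a_0b_0:\co{PV|PU}, & a_1b_0:\co{QV|PU}, & a_2b_1:\co{RV|PV}, & a_3b_2:\co{RV|QV},\\
a_0a_1b_0:\co{PQV|PPU}, & a_0a_2b_1:\co{PRV|PPV}, & a_0a_3b_2:\co{PRV|PQV}, & a_2a_4b_2:\co{RRV|PRV},\\
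a_1a_1b_0:\co{QQV|PPU}, & a_1a_2b_1:\co{QRV|PPV}, & a_1a_3b_2:\co{QRV|PQV}.
\end{array}
\]
The possible short rows are, with $(d,\co X)=(d_0,\co U)$ or $(d_1,\co V)$,
\[
c_1d:\co{PX|QV},\quad c_2d:\co{PX|RV},\quad c_0c_2d:\co{PPX|PRV},\quad
c_1c_3d:\co{PQX|QRV},\quad c_2c_3d:\co{PQX|RRV}.
\]
The bottom row of a block reads what the top row of the block below writes, namely $\co{QV}$, $\co{RV}$, $\co{PRV}$, $\co{QRV}$ or $\co{RRV}$. Starting from these words and stacking one or two long rows and then a short row gives the following 19 words.
\[
\begin{array}{l|l@{\qquad\qquad}l|l}
\text{long row}&\text{short row}&\text{long rows}&\text{short row}\\\hline
a_1b_0 & (c_1d_0)^*,\ c_2d_0 & a_2b_1/a_0b_0 & c_1d_0,\ c_2d_0\\
a_2b_1 & (c_1d_1)^*,\ c_2d_1 & a_3b_2/a_1b_0 & (c_1d_0)^*,\ c_2d_0\\
a_0a_2b_1 & c_0c_2d_1 & a_0a_3b_2/a_0a_1b_0 & c_0c_2d_0\\
a_1a_2b_1 & (c_0c_2d_1)^* & a_1a_3b_2/a_0a_1b_0 & c_0c_2d_0\\
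a_0a_3b_2 & c_1c_3d_1,\ c_2c_3d_1 & a_2a_4b_2/a_0a_2b_1 & c_0c_2d_1\\
a_1a_3b_2 & (c_1c_3d_1)^*,\ c_2c_3d_1 & a_2a_4b_2/a_0a_3b_2 & c_1c_3d_1,\ c_2c_3d_1
\end{array}
\]
On the left side of each of the five starred words, the color $1$ lies just below the color $4$. The short column to the left would then contain $b_2/d_0$, whose colors do not match. The other 14 words are those of \eqref{eq:omega}.
\end{proof}

\section{Self-similarity, aperiodicity and minimality of $\Omega_\T$}\label{sec:main}

\begin{proposition}\label{prop:ss}
The morphism $\omega$ is expansive, primitive and recognizable. The shift $\Omega_\T$ is aperiodic and is the union of the shifts of $\omega(\Omega_\T)$.
\end{proposition}

\begin{proof}
Supertiles have width and height at least 2, so $\omega$ is expansive. By \eqref{eq:sides}, $\omega$ preserves correct matching. Hence $\omega(\Omega_\T)\subseteq\Omega_\T$, and the words $\omega^n(a_0)$ show by compactness that $\Omega_\T\neq\varnothing$. By Proposition~\ref{prop:blocks} and \eqref{eq:sides}, every tiling is a shift of $\omega(y)$ for a tiling $y$. The decomposition is unique, because the short columns and rows are exactly the last columns and rows of the supertiles.

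If a tiling has a period $n\ne0$, then $n$ preserves the decomposition, so $y$ has a nonzero period of norm at most $\|n\|_1/2$. This cannot be repeated forever, so $\Omega_\T$ is aperiodic.

Each supertile contains $a_0$ or $c_2$, so each $\omega^2(t)$ contains $a_0$. The word $\omega^2(a_0)$ contains $\omega(a_0)$, $\omega(a_3)$ and $\omega(b_0)$, which together use all 14 tiles. Thus each $\omega^4(t)$ contains every tile.
\end{proof}

Call a word \emph{legal} if it occurs in some $\omega^n(t)$. Images and factors of legal words are legal.

\begin{lemma}\label{lem:legal}
Every $2\times2$ word occurring in a tiling is legal.
\end{lemma}

\begin{proof}
We first treat dominoes. Those lying inside a supertile are legal. A horizontal domino across a cut has its left tile in a short column and its right tile in a long one, so it is one of
\[
b_2a_1,\ b_0a_0,\ d_0c_0;\qquad b_2a_2,\ b_1a_0,\ d_1c_2;\qquad d_0c_1;\qquad b_2a_3.
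\]
These four groups occur in the images of $a_0a_1$, $a_2a_4$, $a_0a_3$ and $a_3b_2$ respectively, and these lie inside supertiles.

Matching the top rows in \eqref{eq:omega} with the bottom rows shows that a vertical domino across a cut is $d_1/b_1$ or one of
\[
c_0/a_0,\ c_2/a_3,\ d_0/b_2;\qquad c_1/a_1,\ c_3/a_3,\ d_1/b_2;\qquad
c_2/a_2,\ c_3/a_4;\qquad d_0/b_1;\qquad d_0/b_0.
\]
The domino $d_1/b_1$ does not occur, since its right neighbor would be the mismatched domino $c_2/a_0$. The five groups occur in the images of $a_0/a_0$, $a_3/a_1$, $a_4/a_2$, $b_2/b_1$ and $b_0/d_0$, which lie inside $\omega(a_0)$ or $\omega(a_2)$. So all dominoes of tilings are legal.

A $2\times2$ word that meets at most two supertiles lies in the image of a domino, and is legal. If it meets four, its lower left tile is $d_0$ or $d_1$, and the two lists above leave five possibilities:
\[
d_0c_0/b_1a_0,\quad d_0c_1/b_2a_1,\quad d_1c_2/b_2a_2,\quad d_1c_2/b_2a_3,\quad d_0c_0/b_0a_0.
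\]
They occur, in this order, where the four supertiles meet in the images of
\[
a_0a_1/c_0c_2,\quad a_0a_3/a_0a_1,\quad a_3b_2/a_1b_0,\quad a_4b_2/a_3b_2,\quad b_0a_0/d_0c_0.
\]
The first three of these lie in $\omega(a_0)$, the fourth in $\omega(a_3)$, and the fifth in $\omega(a_0a_1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:ss}, only minimality remains. A finite word $u$ of a tiling lies, for $n$ large, in the image under $\omega^n$ of a $2\times2$ word of a tiling. By Lemma~\ref{lem:legal}, $u$ occurs in some $\omega^m(t)$. It then occurs in $\omega^{m+4}(t')$ for every tile $t'$, hence in every tiling.
\end{proof}

On the sequence of long and short columns, and on that of rows, $\omega$ acts as $L\mapsto LLS$, $S\mapsto LS$. Its inflation factor is therefore $\varphi^2$, where $\varphi=(1+\sqrt5)/2$.

\section{A conjugate Wang shift with 13 tiles}\label{sec:13}

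Let $\T'$ consist of the seven \emph{long} tiles and the six \emph{short} tiles
\begin{gather*}
0\xrightarrow{\co{p|r}}2,\quad 1\xrightarrow{\co{p|s}}2,\quad
2\xrightarrow{\co{p|p}}3,\quad 2\xrightarrow{\co{q|q}}3,\quad
3\xrightarrow{\co{r|q}}0,\quad 3\xrightarrow{\co{s|q}}1,\quad 3\xrightarrow{\co{s|r}}2,\\
4\xrightarrow{\co{p|p}}5,\quad 4\xrightarrow{\co{q|q}}5,\quad
4\xrightarrow{\co{q|r}}6,\quad 5\xrightarrow{\co{q|s}}6,\quad
6\xrightarrow{\co{r|p}}4,\quad 6\xrightarrow{\co{s|p}}5.
\end{gather*}

\begin{proof}[Proof of Theorem~\ref{thm:13}]
A row over $\T'$ is a concatenation of paths of first return to $3$, or of paths of first return to $6$. We list these paths and attach to each a word over $\T$:
\[
\begin{array}{c|cccccc}
\text{return to }3&\co{sp|rp}&\co{sq|rq}&\co{rpp|qrp}&\co{rpq|qrq}&\co{spp|qsp}&\co{spq|qsq}\\
\text{word}&a_3&b_0&a_1a_3&a_1b_0&a_2a_4&a_2b_1\\\hline
\text{return to }6&\co{rq|pr}&\co{sq|ps}&\co{rpq|pps}&\co{rqq|pqs}\\
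\text{word}&d_0&d_1&c_3d_1&d_0c_0
\end{array}
\]
Every factor of length 2 read or written by a row lies in the domain of the map
\[
\psi:\quad \co{qq},\co{qr},\co{qs}\mapsto\co P,\quad \co{rp}\mapsto\co Q,\quad
\co{pp},\co{sp}\mapsto\co R,\quad \co{rq}\mapsto\co U,\quad
\co{pq},\co{pr},\co{ps},\co{sq}\mapsto\co V.
\]
For a biinfinite word $w$ with only such factors, put $\Psi(w)_i=\psi(w_{i-1}w_i)$. The map $\Psi$ is injective. Indeed, $w_i=\co q$ exactly when $\Psi(w)_{i+1}=\co P$; $w_i=\co r$ exactly when $\Psi(w)_{i+1}\in\{\co Q,\co U\}$; and $w_i=\co p$ exactly when $\Psi(w)_i\in\{\co Q,\co R\}$.

Convert a row over $\T'$ into a row over $\T$ by replacing each path with one initial tile followed by the attached word. The initial tile is $b_2$, $a_0$, $c_1$ or $c_2$ according as the last letter written by the previous path is $\co p$, $\co q$, $\co r$ or $\co s$. The table shows that vertical colors match in the new row. It also shows that if the old row reads $w$ and writes $w'$, the new one reads $\Psi(w)$ and writes $\Psi(w')$. We obtain a continuous map $\Omega_{\T'}\to\Omega_\T$ commuting with the shifts. It is injective, because $\Psi$ is injective and a tile of $\T'$ is determined by its type, long or short, and its two horizontal colors.

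Now take a tiling by $\T$. By \eqref{eq:omega}, the tile $a_1$ is always followed by $a_3$ or $b_0$, and $c_3$ by $d_1$. Cutting its rows before each $b_2,a_0,c_1,c_2$ therefore gives only pieces formed of an initial tile and an attached word. So each row is the conversion of a row over $\T'$. Consecutive such rows match because $\Psi$ is injective. The map is thus onto, and is a conjugacy.
\end{proof}

\section{Worms and a lower bound}\label{sec:worms}

A \emph{worm of slope $m\in\R\setminus\{0\}$} is a pair of distinct tilings that differ only within a bounded distance of a line of slope $m$; compare the Conway worms of \cite{LMM23}. Conjugacies preserve worms and their slopes.

In this section $\Omega_\Sc$ is aperiodic, totally minimal, and self-similar for a morphism $\theta$. We discard the tiles that occur in no tiling. Minimality and expansiveness imply that $\theta$ is primitive.

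\subsection{The stone inflation}
Consider the equivalence relation on $\Sc$ generated by ``occurring in the same column of a tiling''. The images of two vertical neighbors are stacked column by column, so $\theta$ induces a primitive one-dimensional substitution on the classes. Its Perron--Frobenius eigenvector gives each tile a positive \emph{width}, constant along columns, which $\theta$ multiplies by some $\lambda>1$. Rows likewise give \emph{heights} and a factor $\mu>1$.

Each tile $t$ becomes a labelled rectangle $F_t$, and each tiling becomes a grid of labelled \emph{cells} in $\R^2$. The word $\theta^j(t)$, shrunk by $\operatorname{diag}(\lambda,\mu)^{-j}$, is a subdivision of $F_t$, which we call the \emph{$j$-th subdivision}. Letter frequencies exist for primitive substitutions, so columns have a mean width $\bar w$ and rows a mean height $\bar h$.

We use the following theorem of Solomyak \cite{Sol98}: for a primitive self-affine tile substitution with finite local complexity and nonperiodic tilings, the substitution map is injective on the tiling space. Thus every tiling has a unique decomposition into supertiles $\theta^k(t)$ of each level $k$. By compactness, each level is determined from the previous one by a fixed local rule.

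\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(i)] The sequences of column widths and of row heights of a tiling are not eventually periodic in either direction. In particular, there are at least four different rectangles $F_t$.
\item[(ii)] Every edge-connected component of the set where two tilings differ is infinite.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If the widths were eventually periodic, they would be periodic in all tilings by minimality, hence constant by total minimality. Every $\theta(t)$ would then have $\lambda\geq2$ columns. The tilings in which supertiles begin at column $0$ would form a proper nonempty closed set invariant under $\lambda\Z\times\Z$, a contradiction. Heights are treated in the same way. So there are at least two widths and two heights, and every row meets every column.

(ii) This is a known entropy argument, cf.\ \cite{QT00}. Copying one tiling into the other on a finite component gives a tiling. Hence two distinct square words of $\Omega_\Sc$ have the same boundary colors. By minimality, for some $c>0$, each large $n\times n$ word contains $cn^2$ disjoint copies of the first, and each copy can be replaced by the second. This gives $2^{cn^2}$ words of size $n\times n$. But every such word lies in the image under $\theta^k$ of a $2\times2$ word, with $k=O(\log n)$, so there are only polynomially many.
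\end{proof}

\begin{lemma}\label{lem:straight}
If there is a worm of slope $m$, then $\lambda=\mu$. Moreover, there are tilings $z,z'$, a line $\ell$ of slope $m\bar h/\bar w$ through the origin, and a half-line $\ell^+\subset\ell$ starting at the origin, with the following properties for every $j\geq0$. The $j$-th subdivisions of $z$ and $z'$ have the same grid. The set $D_j$ of cells where they differ lies within distance $O(\lambda^{-j})$ of $\ell$, and it contains an edge-connected path going from the origin to infinity along $\ell^+$.
\end{lemma}

\begin{proof}
Let $(x,x')$ be the worm and $\Delta$ the set where $x$ and $x'$ differ. Each row and each column passes through arbitrarily large squares disjoint from $\Delta$. So $x$ and $x'$ have the same grid of supertiles at every level.

Suppose $\lambda>\mu$. By Lemma~\ref{lem:basic}(ii), $\Delta$ contains an infinite path. This path crosses a whole column of supertiles of level $k$, and meets at least $c(\lambda/\mu)^k$ of them, with $c>0$ independent of $k$. For $k$ large, two of these carry the same pair of labels in $(x,x')$. Then $\Delta$ has two points in one column at distance at least $c'\mu^k$, with $c'>0$, which is impossible in a strip of slope $m$. The case $\lambda<\mu$ is symmetric.

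Put the origin in a cell of $\Delta$. A point of $\Delta$ at distance $r$ from the origin is at distance $o(r)$ from $\ell$. Iterating the local rule shows that a supertile of level $k$ with different labels in $x$ and $x'$ is within $O(\lambda^k)$ of $\Delta$. Shrink the two tilings of level $k$ by $\lambda^{-k}$, and let $(z,z')$ be a limit along a subsequence. Its $j$-th subdivisions are the limits of the tilings of level $k-j$. So they have the same grid, $D_j$ is within $O(\lambda^{-j})$ of $\ell$, and some cell of $D_j$ contains the origin.

By Lemma~\ref{lem:basic}(ii), an infinite path in $D_j$ starts at that cell. One half-line $\ell^+$ is followed by such a path for infinitely many $j$. The parent cells of a path in $D_{j+1}$ form a path in $D_j$, so $\ell^+$ works for all $j$.
\end{proof}

\subsection{Marks}
For tiles $t,t'$ with the same rectangle $F$, let $\delta(t,t')$ be the set of points $v\in F$ such that, for every $j$, the $j$-th subdivisions of $t$ and $t'$ do not have the same labelled cells containing $v$. Agreement at $v$ for one $j$ persists for all larger $j$. Hence
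\begin{equation}\label{eq:triangle}
\delta(t,t'')\subseteq\delta(t,t')\cup\delta(t',t'').
\end{equation}
We call $(F,\delta(t,t'))$, taken up to translation, the \emph{mark} of the pair. There are finitely many marks.

Take $z,z',\ell^+$ as in Lemma~\ref{lem:straight}, and ignore the cells containing the origin. Each cell $F$ carries a pair of tiles, whose set $\delta$ is the decreasing intersection, over $j$, of the unions of the cells of $D_j$ inside $F$. If $\ell^+$ crosses the interior of $F$, the lemma gives $\delta=\ell\cap F$. We call this a \emph{chord mark} of the worm.

Suppose that $\ell^+$ passes through a grid vertex $v\neq0$. The two cells crossed there share only $v$. So, for $j$ large, the edge-connected path in $D_j$ enters one of the two other cells at $v$. One of them is entered for infinitely many $j$, and it has $\delta=\{v\}$. We call this a \emph{corner mark} of the worm.

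\begin{lemma}\label{lem:five}
A worm has at least five chord or corner marks. It has at least three chord marks, unless all its chords are diagonals.
\end{lemma}

\begin{proof}
Give a \emph{state} to each point where $\ell^+$ meets the grid. The state is $*$ at a vertex. Elsewhere it consists of the orientation of the edge (horizontal or vertical), its length, and the position of the point on it. A chord mark determines its entry and exit states. Let $s$ and $c$ be the numbers of states and of chord marks. If each state were the entry of only one chord mark, the sequence of chord marks would be eventually periodic, and so would the column widths. Hence $c\geq s+1$. Since $s=1$ means that the only state is $*$, the second claim follows.

Suppose that $*$ does not occur. We show that $s\geq4$. Both orientations occur, so we may assume by symmetry that there is exactly one horizontal state. Then no cell is crossed from bottom to top, as this would give two. So $\ell^+$ meets a vertical edge in every row, and vertical states of at least two lengths occur. In a column whose width is not the length of the horizontal state, $\ell^+$ crosses a single cell from side to side. This gives two vertical states of the same length. Thus there are at least three vertical states, and $c\geq5$.

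Suppose that $*$ occurs, so that there is a corner mark. If $s\geq3$, then $c\geq4$ and we are done.

If $s=2$, then $c\geq3$, and we may assume that the other state is vertical. Every horizontal grid line is then met at a vertex. With only one corner mark, the marked cells would all have the same height and would lie all above, or all below, these lines. This contradicts Lemma~\ref{lem:basic}(i), so there are at least two corner marks.

If $s=1$, then $c\geq2$, and the height of each crossed cell is a fixed multiple of its width. A corner mark between two consecutive crossed cells has the width of one and the height of the other, and its corner tells which is which. So it determines the ordered pair of their widths. A sequence that is not eventually periodic has at least three factors of length 2. Hence there are at least three corner marks.
\end{proof}

\begin{proposition}\label{prop:count}
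Suppose that $\Omega_\Sc$ has two worms of different slopes. Then $|\Sc|\geq12$. If $|\Sc|\leq13$, then the two slopes have the same sign, and the worms have a common corner mark $(F,\{v\})$, carried by a pair $\{s,s'\}$ in the first and a pair $\{t,t'\}$ in the second, such that $v\notin\delta(s,t)\cup\delta(s',t')$.
\end{proposition}

\begin{proof}
Choose five marks of each worm and, for each of them, a pair of tiles that carries it in that worm. These pairs are the ten edges of a multigraph on $\Sc$. Edges join tiles with the same rectangle, so there are at least four connected components. If there is no cycle, then $|\Sc|\geq10+4$.

By \eqref{eq:triangle}, the set $\delta$ of each edge of a cycle is covered by those of the other edges. A chord is not covered by finitely many other chords and points. So a cycle contains only corner marks, and each of its corners appears exactly twice, once for each worm. Positive slopes mark upper left and lower right corners, and negative slopes mark the other two, so the slopes have the same sign. Deleting from the cycle the two edges with corner $v$ leaves a path from $s$ to $t$ and a path from $s'$ to $t'$. By \eqref{eq:triangle}, $v\notin\delta(s,t)\cup\delta(s',t')$.

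It remains to prove $|\Sc|\geq12$ when the slopes have the same sign. If all chords of a worm are diagonals, the absolute slope of its line $\ell$ is the largest height divided by the largest width. This holds for at most one of the two worms, so one of them has three chord marks. Together with five marks of the other, they give eight edges with no cycle.
\end{proof}

\section{Codings of toral rotations}\label{sec:torus}

\subsection{Polygonal codings}
We follow the setting of \cite{Lab21a}. Let $\Gamma\subset\R^2$ be a lattice, and let $\alpha_1,\alpha_2\in\R^2$ be such that the sum $G=\Gamma\oplus\Z\alpha_1\oplus\Z\alpha_2$ is direct and dense. Write $n\alpha=n_1\alpha_1+n_2\alpha_2$ for $n\in\Z^2$. Cover $\R^2/\Gamma$ by \emph{atoms} $\Pi_t$ with disjoint interiors, each a finite union of closed polygons. Their boundaries consist of finitely many segments, called \emph{sides}. A point $p$ is \emph{generic} if no $p+n\alpha$ lies on a side. Its \emph{coding} $\kappa(p)$ has the letter $t$ at $n$ when $p+n\alpha\in\Pi_t$.

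A subshift is a \emph{polygonal coding} if it is the closure of such a set of codings and $\kappa(p)\mapsto p$ extends to a continuous map $\pi$ on it. It is \emph{convex} if each atom is the one-to-one image of a convex polygon. A \emph{singular line} is a translate by $G$ of the line spanned by a side.

A polygonal coding is aperiodic, since the rotation is free. It is also totally minimal. Indeed, a subgroup of finite index acts minimally on the connected torus, and $\pi$ is one-to-one over generic points. So every nonempty closed set invariant under the subgroup contains all the codings $\kappa(p)$.

The next lemma relates sides to worms. Such a correspondence was established for the Jeandel--Rao partition in \cite{LMM23}.

\begin{lemma}\label{lem:lines}
Let $\Omega_\Sc$ be a self-similar polygonal coding. To the directions $d$ of the sides correspond pairwise distinct lines $L_d\subset\R^2$ through $0$ with the following properties.
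\begin{enumerate}
\item[(i)] Two distinct tilings differ only within a bounded distance of $L_d$.
\item[(ii)] If $p$ lies on a singular line of direction $d$, then $p+n\alpha$ is an interior point of a side of direction $d$, and lies on no other side, for infinitely many $n$. These $n$ are within a bounded distance of $L_d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $G_d=G\cap\R d$. As $G/G_d$ is dense in $\R^2/\R d$, the rank of $G_d$ is at most 2. Fix lifts to $\R^2$ of the sides of direction $d$, and let $Z_p$ be the set of $g\in G$ such that $p+g$ lies on one of them. It is bounded in $\R^2$ and contained in finitely many cosets of $G_d$. Define $\nu:G\to\Z^2$ by $\nu(\gamma+n\alpha)=n$.

Take $p$ on a side of direction $d$ and on no other singular line. The limits of codings from the two half-planes at $p$ are distinct tilings, which differ only in $\nu(Z_p)$. By Lemma~\ref{lem:basic}(ii), $Z_p$ is infinite. So $G_d$ has rank 2 and is dense in $\R d$, which gives the first claim of (ii).

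Let $N$ be the kernel of the natural map $G\otimes\R\to\R^2$. Since $\Gamma$ is a lattice, $\nu$ maps $N$ isomorphically onto $\R^2$. The plane $G_d\otimes\R$ meets $N$ in a line, and every $Z_p$ stays within a bounded distance of that line. Let $L_d$ be its image under $\nu$. This gives (i) and the rest of (ii). The lines are distinct because $G_d\cap G_{d'}=0$ for $d\neq d'$.
\end{proof}

By (ii), a sequence of codings $\kappa(p_i)$ converges exactly when the $p_i$ converge to a point $p$ and eventually stay in one of the \emph{sectors} cut out by the singular lines through $p$. The tilings in $\pi^{-1}(p)$ thus correspond to these sectors. In particular, two self-similar Wang shifts that code the same rotation with the same singular lines are conjugate.

The proof of the next lemma is a perturbation argument, of a kind familiar from the study of local rules for cut and project tilings (see \cite{BF20}).

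\begin{lemma}\label{lem:four}
If a Wang shift is a polygonal coding, its sides have at least four directions.
\end{lemma}

\begin{proof}
Suppose not. After a linear change of coordinates, each atom is described modulo $\Gamma$ by finitely many inequalities comparing $p_1$, $p_2$ or $p_1-p_2$ with constants. Fix a large box around a fundamental domain. Membership of $p$ in the box, and then the letters at $p$, $p+\alpha_1$ and $p+\alpha_2$, are decided by finitely many such comparisons. Whether a system of strict comparisons has a solution depends only on the signs of the numbers $c-c'$ and $c-c'-c''$ formed from its constants.

Let $M\subset\R$ be the $\Q$-span of all these constants and of the coordinates of $\alpha_1$, $\alpha_2$ and $\Gamma$. Choose a $\Q$-linear map $f:M\to\Q$ so close to the inclusion that it preserves all those signs; zeros are preserved by linearity. Apply $f$ to the constants, to $\Gamma$ and to the $\alpha_i$. The same systems of comparisons are solvable before and after. So, for $f$ close enough to the inclusion, the new atoms partition the new torus, and every domino of a new generic coding occurs in an old one. A new coding is therefore a tiling. It is periodic because the new data are rational, which contradicts aperiodicity.
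\end{proof}

\subsection{The partition of $\T$}
Let $\tau=\varphi^{-1}$, $\Gamma=\Z^2$ and $n\alpha=\tau^2n$, so that $G=\Z[\varphi]^2$.

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=6]
\draw (0,0) rectangle (1,1);
\draw (.618,0)--(.618,1) (0,.618)--(1,.618);
\draw (0,0)--(1,1) (.382,0)--(1,.618) (0,.618)--(.382,1);
\draw (0,0)--(.618,1) (.236,0)--(.618,.618) (.618,0)--(1,.618) (0,.618)--(.236,1);
\node at (.12,.42) {$a_0$}; \node at (.39,.5) {$a_1$}; \node at (.22,.12) {$a_2$};
\node at (.5,.24) {$a_3$}; \node at (.55,.07) {$a_4$}; \node at (.73,.5) {$b_0$};
\node at (.68,.2) {$b_1$}; \node at (.88,.18) {$b_2$}; \node at (.07,.9) {$c_0$};
\node at (.27,.955) {$c_1$}; \node at (.3,.76) {$c_2$}; \node at (.54,.72) {$c_3$};
\node at (.74,.88) {$d_0$}; \node at (.88,.73) {$d_1$};
\end{tikzpicture}
\caption{The partition of $\R^2/\Z^2$ whose coding is $\Omega_\T$.}\label{fig:partition}
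\end{figure}

\begin{proposition}\label{prop:coding}
The shift $\Omega_\T$ is a convex polygonal coding of this rotation, and it has worms of slopes $1$ and $-\tau$. Its mirror image is conjugate to $\Omega_\U$.
\end{proposition}

\begin{proof}
For $p\in[0,1)^2$ put $\xi=p_1-p_2$ and $\eta=p_1-\tau p_2$. Write $[E]\in\{0,1\}$ for the truth value of $E$. Give $p$ the left color
\[
[\eta>0]+[\xi>\tau^2]+[\eta>\tau]\quad\text{if }p_2<\tau,\qquad
4+[\xi>-\tau]+[\eta>0]\quad\text{if }p_2>\tau.
\]
If $p_1<\tau$, give it the bottom color $\co P$, $\co Q$ or $\co R$ according as $[\eta>0]+[\xi>0]$ is $0$, $1$ or $2$. If $p_1>\tau$, give it $\co U$ or $\co V$ according as $\xi<0$ or $\xi>0$. Let its right color be the left color of $p+\alpha_1$, and its top color the bottom color of $p+\alpha_2$.

Modulo $\Z^2$, adding $\alpha_1$ adds $(\tau^2,\tau^2)$ to $(\xi,\eta)$ if $p_1<\tau$, and $(-\tau,-\tau)$ otherwise. Adding $\alpha_2$ adds $(-\tau^2,-\tau^3)$ if $p_2<\tau$, and $(\tau,\tau^2)$ otherwise. In each line of the table below, every inequality implies the ones before it. Substituting shows that when exactly $i$ of them hold, the four colors of $p$ are those of the tile indicated.
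\[
\begin{array}{l|l|l}
p_1<\tau,\ p_2<\tau & \eta>0,\quad \xi>0,\quad \eta>\tau^3,\quad \xi>\tau^2 & a_i\\
p_1>\tau,\ p_2<\tau & \xi>\tau^2,\quad \eta>\tau & b_i\\
p_1<\tau,\ p_2>\tau & \eta>-\tau^2,\quad \xi>-\tau,\quad \eta>0 & c_i\\
p_1>\tau,\ p_2>\tau & \xi>0 & d_i
\end{array}
\]
This is the convex partition of Figure~\ref{fig:partition}. Its codings are tilings by construction, so their closure is $\Omega_\T$ by minimality. The types of the columns and of the rows are Sturmian codings of $p_1$ and $p_2$, which gives the continuous map $\pi$.

For $d=(1,1)$, the line $L_d$ is the diagonal. For $d=(\tau,1)$, the group $G_d$ has the basis $(\tau,1)$, $(\tau^2,\tau)$, which $\nu$ sends to $(-1,0)$, $(1,-1)$. So $L_d$ is spanned by $(1,-1)-\tau(-1,0)=(\varphi,-1)$. Lemma~\ref{lem:lines}(i) gives the two worms.

By \cite[Theorem~2]{Lab21a}, $\Omega_\U$ is a polygonal coding of the same rotation. Its 19 atoms are cut out of the unit square by the lines
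\[
p_1\in\{\tau^2,\tau\},\qquad p_2=\tau,\qquad p_1+p_2\in\{\tau^2,1,1+\tau^2\},\qquad
p_1+\tau p_2\in\{\tau^2,\tau,1\}.
\]
Exchanging left and right in $\Omega_\T$ amounts to replacing $p_1$ by $-p_1$ in its partition. After this exchange, the singular lines of both codings are the lines on which one of $p_1$, $p_2$, $p_1+p_2$, $p_1+\tau p_2$ is a constant in $\Z[\varphi]$. The two shifts are therefore conjugate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Sharpness follows from Theorem~\ref{thm:main} and Proposition~\ref{prop:coding}. In case (i), the same proposition shows that $\Omega_\Sc$ is aperiodic and totally minimal, with worms of slopes $-1$ and $\tau$. Proposition~\ref{prop:count} gives $|\Sc|\geq14$.

Now let $\Omega_\Sc$ be a polygonal coding. By Lemmas~\ref{lem:lines} and~\ref{lem:four}, there are two directions $d\neq d'$ for which $L_d$ and $L_{d'}$ are neither horizontal nor vertical. They give two worms of different slopes, so $|\Sc|\geq12$.

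Suppose that the coding is convex and that $|\Sc|\leq13$. Take $v,s,s',t,t'$ from Proposition~\ref{prop:count}. For $j$ large, the $j$-th subdivisions of $s$ and $t$ have the same tile $e$ at the corner $v$, and those of $s'$ and $t'$ have the same tile $e'\neq e$. Let $(x,x')$ and $(y,y')$ be the $j$-th subdivisions of the pairs given by Lemma~\ref{lem:straight} for the two worms. Index them by $\Z^2$ so that this corner cell is at $0$, with $x_0=y_0=e$.

The tilings $x$ and $x'$ agree on arbitrarily large squares, so $\pi(x)=\pi(x')$. They differ only at positions $n$ within $o(\|n\|)$ of $L_d$. By Lemma~\ref{lem:lines}(ii), their sectors are separated only by the singular line of direction $d$, so these sectors share a ray of it. Hence $\Pi_e\cap\Pi_{e'}$ contains a segment of direction $d$ starting at $\pi(x)$. In the same way, it contains a segment of direction $d'$ starting at $\pi(y)$.

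By convexity, the intersection of two atoms is a finite union of pairwise disjoint closed segments and points. So the distance from $\pi(x)$ to $\pi(y)$ has a positive lower bound independent of $j$. But $x$ and $y$ agree on a rectangle both of whose dimensions tend to infinity with $j$. Since $\pi$ is uniformly continuous and the rotation is an isometry, that distance tends to $0$. This contradiction proves (ii).
\end{proof}

\section{Perspectives}

It remains open whether a self-similar aperiodic set with 11, 12 or 13 tiles exists. Proposition~\ref{prop:count} restricts where to look: if the Wang shift of such a set is totally minimal, all its worms have slopes of one sign. Our lower bounds do not apply to block substitutions, which are not totally minimal, and they leave open codings by partitions with fractal boundaries.

The least size of a tile set with a minimal aperiodic Wang shift lies between 11 and 13, by \cite{JR21} and Theorem~\ref{thm:13}. Theorem~\ref{thm:lower}, applied to the mirror image of $\T'$, shows that $\Omega_{\T'}$ is not itself self-similar. It would be interesting to know whether $\Omega_\U$ is conjugate to a Wang shift with 11 or 12 tiles.

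\end{document}
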